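\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}

\newcommand{\bra}[1]{\langle {#1} |}
\newcommand{\ket}[1]{| {#1} \rangle}
\newcommand{\braket}[2]{\langle {#1} |{#2} \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Perfect discrimination of quantum states with posterior classical information\\ for any number of subensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-orthogonal quantum states can sometimes be identified without error if the subensemble containing the state is announced after the measurement. For two subensembles of pure states, Akibue, Kato and Marumo showed that this happens exactly when the states can be embedded in a standard form, and they gave an explicit criterion when each subensemble has two states. We prove the embedding theorem for any number of subensembles and for mixed states, with the smallest possible ancilla. For pure states, one rank-one effect for each list of answers always suffices. For two subensembles of any sizes and ranks, we show that perfect discrimination is possible if and only if every matrix of fidelities between states in the given supports has norm at most one. For arbitrarily many subensembles the decision problem is NP-hard, but we determine the optimal threshold on the least eigenvalue of the Gram matrix that guarantees perfect discrimination. For $n$ pure states per subensemble it is $1-[1+\pi(n-1)/4]^{-1}$.
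\end{abstract}

\maketitle

\section{Introduction}
A measurement must be chosen before its outcome is seen, and a poor choice cannot be undone. Quantum cryptography turns this into a resource. In the protocol of Bennett and Brassard \cite{BB84}, the encoding basis is disclosed only after the signal has been measured, when the disclosure comes too late for an eavesdropper to recover the bit with certainty. It is therefore natural to ask which families of states keep their secret under such a late disclosure.

Akibue, Kato and Marumo \cite{AKM} found non-orthogonal states that do not keep it. They considered two subensembles, each an orthonormal set, and proved that perfect discrimination with a posterior label is equivalent to each of two conditions. One is that the states can be embedded as a \emph{standard pair}, in which each subensemble writes its message into its own register. The other is that the matrix of squared overlaps is the entrywise product of two stochastic matrices. They turned the latter into an explicit inequality for subensembles of two states, and proposed the case of $N$ subensembles as the next problem. Their proof rests on a calculation with $2\times2$ matrices of overlap moduli. For $N\geq3$ these moduli no longer determine the answer, so a different method is needed.

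In this paper we treat every $N$ and allow mixed states. First, we translate the problem into a decomposition of the Gram matrix. Second, we find the optimal eigenvalue condition that guarantees perfect discrimination regardless of $N$ (Theorem~\ref{thm:threshold}). Third, we prove our main result: every perfectly distinguishable $N$-tuple of states of rank at most $r$ embeds as a standard tuple with an $r$-dimensional ancilla, and hence with no ancilla for pure states (Theorem~\ref{thm:main}). Finally, we solve the case $N=2$ for all sizes and ranks (Theorem~\ref{thm:pair}), and show that the problem is NP-hard when $N$ is unrestricted.

Discrimination with post-measurement information was studied earlier in \cite{BWW,GW,CHT}, mainly through optimal success probabilities. Later work relates it to orthogonality broadcasting \cite{GAVC} and allows the side information to be queried \cite{LH}. To our knowledge, the characterization in \cite{AKM} has not been extended beyond two subensembles of pure states. Section~\ref{sec:related} explains which of our ingredients are already known.

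\section{Definitions}
Let $\mathcal{H}$ be a finite-dimensional Hilbert space. For $i=1,\dots,N$, with $N\geq2$, the $i$th subensemble is a list of density operators $\mathbb{S}^{(i)}=(\rho^{(i)}_a)_{a\in\mathbb{K}^{(i)}}$, where $\mathbb{K}^{(i)}=\{0,\dots,n_i-1\}$. Within each subensemble the supports $\mathcal{H}^{(i)}_a$ are assumed to be mutually orthogonal, which would be necessary even if $i$ were known in advance. Pure states are written $\ket{\phi^{(i)}_a}$. Let $\mathcal{X}$ be the span of all the supports and $d=\dim\mathcal{X}$.

The receiver measures a positive operator valued measure (POVM) $(M_\omega)_{\omega\in\Omega}$, then learns $i$, and answers $f^{(i)}(\omega)$. The tuple $(\mathbb{S}^{(i)})_{i=1}^N$ is \emph{perfectly distinguishable} if the POVM and the functions $f^{(i)}$ can be chosen so that
\begin{equation}
\label{eq:perfect}
 \sum_{\omega:\,f^{(i)}(\omega)=a}\tr\big(M_\omega\rho^{(i)}_a\big)=1\qquad\text{for all }i,a.
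\end{equation}

Fix an isometry $\Phi^{(i)}_a$ from $\mathbb{C}^{\dim\mathcal{H}^{(i)}_a}$ onto each $\mathcal{H}^{(i)}_a$, and place these side by side to form $\Phi:\mathbb{C}^D\to\mathcal{H}$. The \emph{Gram matrix} is $G=\Phi^\dagger\Phi$. It has rank $d$, and its rows and columns are grouped into \emph{blocks} $(i,a)$. For pure states its entries are $\braket{\phi^{(i)}_a}{\phi^{(j)}_b}$. The principal submatrix belonging to one subensemble is an identity matrix, and every positive semidefinite matrix with this property is the Gram matrix of some tuple.

We write $A\succeq0$ for positive semidefiniteness and $\lambda_{\min}$ for the least eigenvalue. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, while $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert--Schmidt norms.

\section{Measurement table}
\label{sec:table}
A \emph{cell} is a list of answers $t=(t_1,\dots,t_N)\in\mathbb{K}:=\mathbb{K}^{(1)}\times\dots\times\mathbb{K}^{(N)}$. Following \cite{AKM}, we merge all outcomes $\omega$ that give the same list $(f^{(i)}(\omega))_i$. Then Eq.~\eqref{eq:perfect} can be satisfied if and only if there is a POVM $(M_t)_{t\in\mathbb{K}}$, called a \emph{measurement table}, with
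\begin{equation}
\label{eq:table}
 M_t\Phi^{(i)}_a=0\qquad\text{whenever }t_i\neq a.
\end{equation}

As an example, consider the three subensembles
\begin{equation}
\label{eq:triple}
 \frac{\ket{0}\pm\ket{1}}{\sqrt2},\qquad\frac{\ket{0}\pm\ket{2}}{\sqrt2},\qquad\frac{\ket{1}\pm\gamma\ket{2}}{\sqrt2},\qquad|\gamma|=1.
\end{equation}
All overlaps between different subensembles have modulus $1/2$. For $\gamma=1$ the triple is perfectly distinguishable by the POVM of \cite{AKM}, whose effects are $\psi\psi^\dagger$ with $\psi=(1,\pm1,\pm1)^T/2$, since each $\psi$ is orthogonal to one state of each subensemble. For $\gamma=\sqrt{-1}$ it is not, as shown in \cite{GAVC}: any three states from different subensembles are linearly independent, so Eq.~\eqref{eq:table} forces $M_t=0$. Thus phases matter as soon as $N=3$.

We identify a cell $t$ with the set of blocks $\{(i,t_i)\}_{i=1}^N$. A vector or matrix is \emph{supported on} a set of blocks if its entries, or its rows and columns, vanish outside those blocks.

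\begin{definition}
A \emph{cell decomposition} of $G$ is an expression $G=\sum_{t\in\mathbb{K}}G_t$ in which each $G_t\succeq0$ is supported on $t$.
\end{definition}

\section{Standard tuple}
Let $\mathcal{Y}=\mathbb{C}^{n_1}\otimes\dots\otimes\mathbb{C}^{n_N}$, with product basis $(\ket{t})_{t\in\mathbb{K}}$.

\begin{definition}
A tuple on $\mathcal{Y}\otimes\mathbb{C}^q$ is \emph{standard with multiplicity $q$} if each $\rho^{(i)}_a$ is supported in ${\rm span}\{\ket{t}:t_i=a\}\otimes\mathbb{C}^q$. A tuple on $\mathcal{H}$ \emph{embeds} as such a tuple if some isometry $V:\mathcal{X}\to\mathcal{Y}\otimes\mathbb{C}^q$ maps it to one.
\end{definition}

In a standard tuple the $i$th register holds the message of the $i$th subensemble, so it is enough to read all the registers. Pure states with $N=2$ and $q=1$ give the standard pair of \cite{AKM}.

\begin{proposition}
\label{prop:gram}
\mbox{}
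\begin{enumerate}
\item If a tuple is perfectly distinguishable, $G$ has a cell decomposition.
\item If $G$ has a cell decomposition whose terms have rank at most $q$, the tuple embeds as a standard tuple with multiplicity $q$.
\item If a tuple embeds as a standard tuple with multiplicity $q$, it is perfectly distinguishable by a table whose effects have rank at most $q$ on $\mathcal{X}$.
\end{enumerate}
In particular, a tuple is perfectly distinguishable if and only if $G$ has a cell decomposition.
\end{proposition}
\begin{proof}
For the first statement, take $G_t=\Phi^\dagger M_t\Phi$ and use Eq.~\eqref{eq:table}.

For the second, write $G_t=Z_t^\dagger Z_t$ with $Z_t$ of size $q\times D$. The columns of $Z_t$ outside $t$ vanish. The operator $\Psi=\sum_t\ket{t}\otimes Z_t$ satisfies $\Psi^\dagger\Psi=G=\Phi^\dagger\Phi$, so $V:\Phi x\mapsto\Psi x$ is a well-defined isometry on $\mathcal{X}$. It maps $\mathcal{H}^{(i)}_a$ into ${\rm span}\{\ket{t}:t_i=a\}\otimes\mathbb{C}^q$.

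For the third, take $M_t=V^\dagger(\ket{t}\bra{t}\otimes I)V$ on $\mathcal{X}$ and add the projection onto $\mathcal{X}^\perp$ to any one cell. The last claim follows by taking $q=D$.
\end{proof}

This proposition gives no control of $q$. The difficulty is that each cell has room for only one term, whereas splitting $G_t$ into rank-one pieces produces several. We resolve this in Section~\ref{sec:main}.

\section{Sufficient condition}
Let $\mu_r=\Gamma(r+\frac12)/\Gamma(r)$. This is the mean length of a standard complex Gaussian vector in $\mathbb{C}^r$, whose squared length has the gamma distribution with shape $r$. Define
\begin{equation}
 \kappa=\kappa(n,r)=1+(n-1)\frac{\mu_r^2}{r},\qquad\text{so that}\qquad\kappa(n,1)=1+\frac{\pi}{4}(n-1).
\end{equation}

\begin{theorem}
\label{thm:threshold}
Suppose that each subensemble has at most $n$ states, each of rank at most $r$. If
\begin{equation}
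\label{eq:threshold}
 \lambda_{\min}(G)\geq1-\frac{1}{\kappa(n,r)},
\end{equation}
the tuple is perfectly distinguishable, whatever the value of $N$. The bound is optimal: for every $\lambda$ with $0\leq\lambda<1-1/\kappa(n,r)$, some tuple of this kind has $\lambda_{\min}(G)=\lambda$ and is not perfectly distinguishable.
\end{theorem}
\begin{proof}
We prove sufficiency here and optimality in Appendix~\ref{app:optimal}. By adding orthonormal vectors orthogonal to $\mathcal{X}$, we may assume that every subensemble has exactly $n$ states of rank exactly $r$. This replaces $G$ by $G\oplus I$, which preserves Eq.~\eqref{eq:threshold}, and a measurement that works for the enlarged tuple works for the original one.

By assumption $G'=\kappa G-(\kappa-1)I\succeq0$. Let $z$ be a circularly symmetric complex Gaussian vector with $\EE[zz^\dagger]=G'$. Denote its blocks by $z_{i,a}\in\mathbb{C}^r$, and put $\ell_i=\sum_a\|z_{i,a}\|$. The submatrix of $G'$ belonging to one subensemble is the identity. Hence, for fixed $i$, the $z_{i,a}$ are independent standard Gaussian vectors.

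Given $z$, choose $t_1,\dots,t_N$ independently, with $t_i=a$ having probability $\|z_{i,a}\|/\ell_i$, and set
\begin{equation}
 v_{i,a}=\delta_{a,t_i}\,\frac{\ell_i}{\|z_{i,a}\|}\,z_{i,a}.
\end{equation}
Then $v$ is supported on the cell $t$, and $\EE[v_{i,a}\,|\,z]=z_{i,a}$. We compute the blocks of $\EE[vv^\dagger]$.

For $i\neq j$, conditional independence gives $\EE[v_{i,a}v_{j,b}^\dagger]=\EE[z_{i,a}z_{j,b}^\dagger]$, which is the corresponding block of $\kappa G$. For $i=j$ and $a\neq b$ the product $v_{i,a}v_{i,b}^\dagger$ vanishes. Finally,
\begin{equation}
 \EE[v_{i,a}v_{i,a}^\dagger]=\EE\Big[\frac{\ell_i}{\|z_{i,a}\|}z_{i,a}z_{i,a}^\dagger\Big]
\end{equation}
is a multiple of the identity by unitary invariance. Its trace is $\EE[\ell_i\|z_{i,a}\|]=r+(n-1)\mu_r^2=r\kappa$, so it equals $\kappa I$.

Therefore $\EE[vv^\dagger]=\kappa G$. Splitting this expectation according to the value of $t$ gives a cell decomposition, and Proposition~\ref{prop:gram} applies.
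\end{proof}

For two pure states per subensemble the threshold is $\pi/(4+\pi)$, just below $0.44$. The overlaps need not become small as $N$ grows. For example, take any number of orthonormal bases $(\ket{\psi^{(i)}_a})_a$ of $\mathbb{C}^n$, and orthonormal vectors $\ket{e_{i,a}}$ orthogonal to $\mathbb{C}^n$. The states $\sqrt{\eta}\ket{\psi^{(i)}_a}+\sqrt{1-\eta}\ket{e_{i,a}}$ are perfectly distinguishable whenever $\eta\leq1/\kappa(n,1)$.

\section{Perfect distinguishability as a matrix decomposition}
\label{sec:main}
We now show that the terms of a cell decomposition can all be given low rank at once. A term of excessive rank can always pass part of itself to a neighboring cell. The danger is that the excess circulates forever. The following lemma excludes this with a linear cost that decreases at every transfer. We state it for general families of supports.

\begin{definition}
Let $\mathcal{F}$ be a finite family of nonempty sets. A map $h:\mathcal{F}\to\mathcal{F}$ is an \emph{exchange map} if, for every $T\in\mathcal{F}$,
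\begin{enumerate}
\item $T\setminus h(T)$ has exactly one element, and
\item for every $e\in T$ there is $s\geq1$ with $e\notin h^s(T)$, where $h^s$ is the $s$th iterate of $h$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:rank}
Let the indices of a matrix $G$ be partitioned into blocks of size at most $r$, and let $\mathcal{F}$ be a family of sets of blocks that admits an exchange map. Suppose that $G=\sum_{T\in\mathcal{F}}G_T$, with each $G_T\succeq0$ supported on $T$. Then there is a decomposition of the same form in which every term has rank at most $r$ and at most $({\rm rank}\,G)^2$ terms are nonzero.
\end{lemma}
\begin{proof}
For $e\in T$, let $\tau(T,e)$ be the least $s\geq1$ with $e\notin h^s(T)$. Then
\begin{equation}
\label{eq:clock}
 \tau(h(T),e)=\tau(T,e)-1\qquad\text{for all }e\in T\cap h(T).
\end{equation}
The decompositions of $G$ form a nonempty convex set. It is compact because $0\preceq G_T\preceq G$. On this set we minimize the linear cost
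\begin{equation}
 c=\sum_{T\in\mathcal{F}}\sum_{e\in T}\tau(T,e)\,\tr\,(G_T)_{ee},
\end{equation}
where $(G_T)_{ee}$ is the diagonal block of $G_T$ at $e$.

Suppose that a minimizer has a term $G_T$ of rank greater than $r$. Vanishing on the single block in $T\setminus h(T)$ imposes at most $r$ linear conditions. Hence the range of $G_T$ contains a unit vector $u$ supported on $T\cap h(T)$. Since $u$ is in the range, $G_T-\epsilon uu^\dagger\succeq0$ for some $\epsilon>0$. The replacement
\begin{equation}
 G_T\to G_T-\epsilon uu^\dagger,\qquad G_{h(T)}\to G_{h(T)}+\epsilon uu^\dagger
\end{equation}
gives another decomposition. By Eq.~\eqref{eq:clock}, it changes the cost by $-\epsilon\sum_{e\in T\cap h(T)}\|u_e\|^2=-\epsilon$, a contradiction. Thus every term of every minimizer has rank at most $r$.

Now take an extreme point of the compact convex set of minimizers. Its nonzero terms are linearly independent over $\mathbb{R}$. Otherwise a relation $\sum_T\beta_TG_T=0$ among them would make it the midpoint of the two distinct decompositions $((1\pm\epsilon\beta_T)G_T)_T$ for small $\epsilon$, and both would be minimizers because $c$ is linear. All terms are Hermitian matrices with range inside that of $G$, and such matrices form a real space of dimension $({\rm rank}\,G)^2$. This bounds the number of nonzero terms.
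\end{proof}

\begin{theorem}
\label{thm:main}
Let $N\geq2$ and $n_i\geq2$ for all $i$, and suppose that every state has rank at most $r$. Then the following are equivalent:
\begin{enumerate}
\item the tuple is perfectly distinguishable;
\item the tuple embeds as a standard tuple with multiplicity $r$;
\item $G$ has a cell decomposition with at most $d^2$ nonzero terms, each of rank at most $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:gram} gives ``$3\Rightarrow2$'' and ``$2\Rightarrow1$''. By that proposition and Lemma~\ref{lemma:rank}, ``$1\Rightarrow3$'' follows once we find an exchange map on $\mathbb{K}$.

Since all $n_i\geq2$, the set $\mathbb{K}$ contains the cycle of $2N$ distinct cells
\begin{equation}
\label{eq:cycle}
 00\cdots0\to10\cdots0\to110\cdots0\to\cdots\to11\cdots1\to01\cdots1\to\cdots\to0\cdots01\to00\cdots0.
\end{equation}
On this cycle, let $h$ follow the arrows. On any other cell, let $h$ reset the first nonzero coordinate to $0$. Each step changes exactly one coordinate, so it removes exactly one block. Every orbit reaches the cycle, because the number of nonzero coordinates decreases until it does. Along the cycle every coordinate takes two values, so each block $(i,t_i)$ is eventually removed. Hence $h$ is an exchange map.
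\end{proof}

For pure states, the theorem says that perfect distinguishability is equivalent to the existence of amplitudes $\alpha^{(i)}_t$, one for each subensemble and each cell, such that
\begin{equation}
\label{eq:amplitudes}
 \braket{\phi^{(i)}_a}{\phi^{(j)}_b}=\sum_{t:\,t_i=a,\ t_j=b}\overline{\alpha^{(i)}_t}\,\alpha^{(j)}_t\qquad\text{for all }i,j,a,b.
\end{equation}
For $N=2$ and $i\neq j$ the sum has a single term. The matrices $|\alpha^{(1)}_{(a,b)}|^2$ and $|\alpha^{(2)}_{(a,b)}|^2$ are then the two stochastic factors of \cite{AKM}, so their main theorem is the case $N=2$, $r=1$.

The multiplicity $r$ cannot be lowered. If all subensembles are the same list of rank-$r$ states, Eq.~\eqref{eq:table} forces $M_{(a,\dots,a)}$ to act on $\mathcal{X}$ as the projection onto the $a$th support, which has rank $r$. Nor can the assumption $n_i\geq2$ be dropped. A pair of pure-state subensembles with $n_1=1$ is always perfectly distinguishable, but an embedding with multiplicity one requires $\ket{\phi^{(1)}_0}\in{\rm span}(\mathbb{S}^{(2)})$.

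\section{Analytical solution for two subensembles}
For $N=2$, choose density operators $\xi_a$ supported in $\mathcal{H}^{(1)}_a$ and $\zeta_b$ supported in $\mathcal{H}^{(2)}_b$. We call them \emph{test states}, and define their $n_1\times n_2$ \emph{fidelity matrix} by
\begin{equation}
 F_{ab}=\big\|\sqrt{\xi_a}\sqrt{\zeta_b}\big\|_1.
\end{equation}

\begin{theorem}
\label{thm:pair}
A pair $(\mathbb{S}^{(1)},\mathbb{S}^{(2)})$ of any sizes and ranks is perfectly distinguishable if and only if $\|F\|\leq1$ for every choice of test states.
\end{theorem}
\begin{proof}
First, let $(M_{ab})$ be a measurement table. Put $A_{ab}=\tr(\xi_aM_{ab})$ and $B_{ab}=\tr(\zeta_bM_{ab})$, so that $\sum_bA_{ab}=\sum_aB_{ab}=1$. Inserting the sum of all effects and using Eq.~\eqref{eq:table} gives $\sqrt{\xi_a}\sqrt{\zeta_b}=\sqrt{\xi_a}M_{ab}\sqrt{\zeta_b}$. By H\"older's inequality,
\begin{equation}
 F_{ab}\leq\big\|\sqrt{\xi_a}\sqrt{M_{ab}}\big\|_2\,\big\|\sqrt{M_{ab}}\sqrt{\zeta_b}\big\|_2=\sqrt{A_{ab}B_{ab}}.
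\end{equation}
For real vectors $x$ and $y$, the Cauchy--Schwarz inequality now gives
\begin{equation}
 |x^TFy|\leq\Big(\sum_{ab}A_{ab}x_a^2\Big)^{1/2}\Big(\sum_{ab}B_{ab}y_b^2\Big)^{1/2}=\|x\|\,\|y\|.
\end{equation}

Second, suppose that the pair is not perfectly distinguishable. The matrices that have a cell decomposition form a convex cone. It is closed, because each term of a decomposition is bounded by the sum. By Proposition~\ref{prop:gram}, $G$ lies outside this cone. Hence there is a Hermitian $W$ with $\tr(WG)<0$ whose principal submatrix on every cell is positive semidefinite. After adding a small multiple of $I$ to $W$, we may assume that these submatrices,
\begin{equation}
 \begin{pmatrix}R_a&W_{ab}\\W_{ab}^\dagger&S_b\end{pmatrix},
\end{equation}
are positive definite. Then $K_{ab}=R_a^{-1/2}W_{ab}S_b^{-1/2}$ has norm at most one.

Put $x_a=\sqrt{\tr R_a}$ and $y_b=\sqrt{\tr S_b}$, and choose the test states
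\begin{equation}
 \xi_a=\Phi^{(1)}_aR_a\Phi^{(1)\dagger}_a/x_a^2,\qquad\zeta_b=\Phi^{(2)}_bS_b\Phi^{(2)\dagger}_b/y_b^2.
\end{equation}
With $g_{ab}=\Phi^{(1)\dagger}_a\Phi^{(2)}_b$, we have
\begin{equation}
 |\tr(W_{ab}^\dagger g_{ab})|=\big|\tr\big(K_{ab}^\dagger\sqrt{R_a}\,g_{ab}\sqrt{S_b}\big)\big|\leq\big\|\sqrt{R_a}\,g_{ab}\sqrt{S_b}\big\|_1=x_ay_bF_{ab}.
\end{equation}
Since $G$ is the identity within each subensemble,
\begin{equation}
 0>\tr(WG)=\|x\|^2+\|y\|^2+2\,{\rm Re}\sum_{ab}\tr(W_{ab}^\dagger g_{ab})\geq\|x\|^2+\|y\|^2-2x^TFy\geq2\|x\|\,\|y\|\,(1-\|F\|).
\end{equation}
Therefore $\|F\|>1$.
\end{proof}

For pure states there is only one choice of test states.

\begin{corollary}
\label{cor:pure}
Two orthonormal sets of any sizes are perfectly distinguishable if and only if the matrix $F_{ab}=|\braket{\phi^{(1)}_a}{\phi^{(2)}_b}|$ has largest singular value at most one.
\end{corollary}

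For $n_1=n_2=2$, Bessel's inequality gives $\tr(F^TF)\leq2$. The criterion then becomes $\det(I-F^TF)=1-\sum_{ab}F_{ab}^2+(\det F)^2\geq0$, which is the inequality of \cite{AKM}.

Note that pure test states do not suffice in Theorem~\ref{thm:pair}. Take $n_1=2$, $n_2=3$ and states of rank two, with $g_{ab}=\theta U_{ab}$, $\theta>0$, and
\begin{equation}
 U=\begin{pmatrix}I&I&I\\I&\sigma_x&\sigma_z\end{pmatrix},
\end{equation}
where $\sigma_x$ and $\sigma_z$ are Pauli matrices. Such a pair exists for $\theta\leq1/\|U\|=(4+\sqrt2)^{-1/2}$. We always have $F_{ab}\leq\theta$, with equality for maximally mixed test states. So the pair is perfectly distinguishable exactly when $\theta\leq1/\sqrt6$. For pure test states, equality in all six entries would require a common eigenvector of $\sigma_x$ and $\sigma_z$. By compactness, the maximum of $\|F\|/\theta$ over pure test states is strictly below $\sqrt6$. Thus, for $\theta$ slightly above $1/\sqrt6$, every selection of pure states from the supports is perfectly distinguishable, although the mixed pair is not.

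Unless ${\rm P}={\rm NP}$, no efficiently computable criterion like Corollary~\ref{cor:pure} covers all $N$.

\begin{proposition}
\label{prop:hard}
Deciding perfect distinguishability from a rational Gram matrix is NP-hard, even if every subensemble consists of two pure states.
\end{proposition}
The proof is in Appendix~\ref{app:hard}.

\section{Related past work}
\label{sec:related}
Johnston, Lovitz, Russo and Sikora \cite{JLRS1} studied measurements that narrow a pure state down to a list of $k$ candidates. They showed that this is possible exactly when the Gram matrix has factor width at most $k$ \cite{BCPT}, that is, when it is a sum of positive semidefinite matrices supported on $k$-element sets. They also proved hardness results, and later optimal Frobenius-norm and entrywise bounds \cite{JLRS2}. Proposition~\ref{prop:gram} is the same translation with cells in place of arbitrary lists. Their bounds do not give Theorem~\ref{thm:threshold}, because an arbitrary list may contain two states of one subensemble. The random selection in our proof is a form of Maurey's sampling argument \cite{Pisier}, and $\pi/4$ enters through the same Gaussian mean as in the complex little Grothendieck inequality.

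Corollary~\ref{cor:pure} can also be deduced from classical matrix theory. It follows by combining \cite{AKM} with Mathias's entrywise factorization formula for the norm of a nonnegative matrix \cite{Mathias}, or with the description of factor width two by comparison matrices \cite{BCPT}. The contribution of Theorem~\ref{thm:pair} is the exact criterion for mixed states. The underlying block cone was studied through semidefinite descriptions and diagonal dominance in \cite{ZSP,KSYG}. For two subensembles, perfect discrimination is equivalent to orthogonality broadcasting with quantum outputs \cite{GAVC}, so Theorem~\ref{thm:pair} characterizes that task too.

The number of rank-one terms needed in a factor-width decomposition was investigated by Johnston, Moein and Plosker \cite{JMP}. The count $({\rm rank}\,G)^2$ in Lemma~\ref{lemma:rank} is the usual extreme-point argument \cite{Davies}. We have not found the rank bound for every individual support in the literature, and it applies in their setting as well. For $1\leq k<m$, the $k$-element subsets of $\{1,\dots,m\}$ admit an exchange map: shift a cyclic interval by one place, and in any other subset replace an element larger than $k$ by a missing element of $\{1,\dots,k\}$. Hence every $m\times m$ matrix of factor width at most $k$ is a sum of at most $\binom{m}{k}$ rank-one terms, one for each support.

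Reimpell and Werner \cite{RW} related the solvability of the mean king's problem to the existence of a joint probability distribution with prescribed pair marginals. The reduction in Appendix~\ref{app:hard} uses the same mechanism, together with Pitowsky's hardness theorem \cite{Pitowsky}.

\section{Conclusion}
For any number of subensembles, each with at least two states, perfect discrimination with a posterior label has a single explanation. Up to an isometry, each message is stored in its own register, and the only additional system is an ancilla whose dimension is the largest rank of the states. For two subensembles, the possibility of perfect discrimination is decided by the norm of fidelity matrices. For many subensembles the decision is NP-hard, while Eq.~\eqref{eq:threshold} is the best guarantee in terms of the least eigenvalue that holds for all $N$. We have not found a closed-form criterion for a fixed $N\geq3$, nor the optimal eigenvalue threshold for such $N$.

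\appendix
\section{Optimality of the threshold}
\label{app:optimal}
Fix $\lambda$ with $0\leq\lambda<1-1/\kappa$, and put $\eta=1-\lambda$ and $p=nr$. Choose $\kappa'<\kappa$ with $\eta\kappa'>1$. For $z\in\mathbb{C}^p$, divided into $n$ blocks $z_a\in\mathbb{C}^r$, define the norm $\|z\|_*=\sum_a\|z_a\|$. It satisfies $\|z\|_*\leq\sqrt{n}\,\|z\|$.

First, we choose the subensembles. A standard Gaussian vector $g\in\mathbb{C}^p$ has $\EE\|g\|_*^2=nr+n(n-1)\mu_r^2=p\kappa$ and $\EE\|g\|^2=p$, and its length is independent of its direction. Hence $\EE\|Uz\|_*^2=\kappa$ for a Haar-random unitary $U$ and any unit vector $z$. The functions $z\mapsto\|Uz\|_*^2$ are $2n$-Lipschitz on the unit sphere. Applying the law of large numbers on a sufficiently fine finite net, we obtain unitaries $U_1,\dots,U_m$ with
\begin{equation}
\label{eq:spread}
 \frac1m\sum_{k=1}^m\|U_kz\|_*^2\geq\kappa'\|z\|^2\qquad\text{for all }z\in\mathbb{C}^p.
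\end{equation}
For $L\geq2$, take $N=mL$ subensembles labeled by $(k,l)$ with $1\leq k\leq m$ and $1\leq l\leq L$. Define $G$ through its $p\times p$ submatrices
\begin{equation}
 G_{(k,l),(k',l')}=\eta\,U_kU_{k'}^\dagger+(1-\eta)\,\delta_{kk'}\delta_{ll'}I.
\end{equation}
The first term defines a positive semidefinite matrix of rank $p<Np$, so $\lambda_{\min}(G)=\lambda$. The diagonal submatrices are identities. Thus $G$ is the Gram matrix of a tuple with $n$ states of rank $r$ in each subensemble.

Second, suppose that this tuple is perfectly distinguishable. By Proposition~\ref{prop:gram}, $G=\sum_sv_sv_s^\dagger$ for finitely many vectors $v_s$, each supported on a cell. Let $v_{s,k,l}\in\mathbb{C}^p$ be the part of $v_s$ belonging to subensemble $(k,l)$, and set
\begin{equation}
 w_{s,k}=\frac1L\sum_lv_{s,k,l},\qquad z_s=\frac1m\sum_kU_k^\dagger w_{s,k}.
\end{equation}
Averaging the submatrices of $G$ gives
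\begin{equation}
 \sum_sw_{s,k}w_{s,k'}^\dagger=\eta\,U_kU_{k'}^\dagger+\frac{1-\eta}{L}\delta_{kk'}I,\qquad
 \sum_sz_sz_s^\dagger=\Big(\eta+\frac{1-\eta}{mL}\Big)I.
\end{equation}
In particular $\sum_s\|z_s\|^2\geq\eta p$. Since $z_s$ is the mean of the vectors $U_k^\dagger w_{s,k}$, we also have
\begin{equation}
\label{eq:variance}
 \frac1m\sum_{s,k}\|w_{s,k}-U_kz_s\|^2=\frac1m\sum_{s,k}\|w_{s,k}\|^2-\sum_s\|z_s\|^2\leq\frac{p}{L}.
\end{equation}
Each $v_{s,k,l}$ has at most one nonzero block, so $\|v_{s,k,l}\|_*=\|v_{s,k,l}\|$. By convexity, for every $k$,
\begin{equation}
\label{eq:sparse}
 \sum_s\|w_{s,k}\|_*^2\leq\frac1L\sum_l\sum_s\|v_{s,k,l}\|^2=p.
\end{equation}

Finally, Eqs.~\eqref{eq:spread}, \eqref{eq:variance} and \eqref{eq:sparse} and the triangle inequality give
\begin{equation}
 \sqrt{\kappa'\eta p}\leq\Big(\frac1m\sum_{s,k}\|U_kz_s\|_*^2\Big)^{1/2}\leq\sqrt{p}+\sqrt{\frac{np}{L}}.
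\end{equation}
Since $\kappa'\eta>1$, this fails for large $L$. For such $L$ the tuple is not perfectly distinguishable.

\section{Hardness of the decision problem}
\label{app:hard}
We use the following result \cite{Pitowsky,CFGLL}: it is NP-hard to decide whether a rational symmetric $m\times m$ matrix $Y$ lies in the correlation polytope ${\rm conv}\{xx^T:x\in\{0,1\}^m\}$.

Put $N=m+1$, and define a symmetric matrix $C$ by $C_{NN}=1$, $C_{iN}=1-2Y_{ii}$ and $C_{ij}=1-2Y_{ii}-2Y_{jj}+4Y_{ij}$ for $i,j\leq m$. This is an affine bijection onto the symmetric matrices with unit diagonal. It sends $xx^T$ to $tt^T$, where $t=(1-2x_1,\dots,1-2x_m,1)^T$. It is therefore NP-hard to decide whether $C$ lies in
\begin{equation}
 {\rm CUT}_N={\rm conv}\{tt^T:t\in\{\pm1\}^N\}.
\end{equation}
Positive semidefiniteness is necessary for membership and can be tested in polynomial time, so we may assume $C\succeq0$.

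Choose unit vectors $\ket{u_i}$ with $\braket{u_i}{u_j}=C_{ij}$ and a unit vector $\ket{o}$ orthogonal to all of them. Label the states by $a=\pm1$ and put
\begin{equation}
 \ket{\phi^{(i)}_a}=\frac{\ket{o}+a\ket{u_i}}{\sqrt2},\qquad\text{so that}\qquad\braket{\phi^{(i)}_a}{\phi^{(j)}_b}=\frac{1+abC_{ij}}{2}.
\end{equation}
This Gram matrix is rational and computable from $C$ in polynomial time. We claim that the tuple is perfectly distinguishable if and only if $C\in{\rm CUT}_N$.

If $(M_t)$ is a measurement table, then $M_t\ket{\phi^{(i)}_{-t_i}}=0$, that is, $M_t\ket{u_i}=t_iM_t\ket{o}$. Hence
\begin{equation}
 C_{ij}=\sum_t\bra{u_i}M_t\ket{u_j}=\sum_tt_it_j\bra{o}M_t\ket{o},
\end{equation}
and the numbers $\bra{o}M_t\ket{o}$ form a probability distribution. So $C\in{\rm CUT}_N$.

Conversely, let $C=\sum_tP(t)\,tt^T$ for a probability distribution $P$. We may take $P(t)=P(-t)$. Then $t_i=a$ and $t_j=b$ hold together with probability $(1+abC_{ij})/4$. Thus $\alpha^{(i)}_t=\sqrt{2P(t)}$ solves Eq.~\eqref{eq:amplitudes}, and the tuple is perfectly distinguishable. This proves Proposition~\ref{prop:hard}.

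\begin{thebibliography}{99}
\bibitem{BB84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (1984), p.~175.
\bibitem{AKM} S. Akibue, G. Kato, and N. Marumo, Perfect discrimination of nonorthogonal quantum states with posterior classical partial information, Phys. Rev. A \textbf{99}, 020102 (2019); arXiv:1811.08089.
\bibitem{BWW} M. A. Ballester, S. Wehner, and A. Winter, IEEE Trans. Inf. Theory \textbf{54}, 4183 (2008).
\bibitem{GW} D. Gopal and S. Wehner, Phys. Rev. A \textbf{82}, 022326 (2010).
\bibitem{CHT} C. Carmeli, T. Heinosaari, and A. Toigo, Phys. Rev. A \textbf{98}, 012126 (2018).
\bibitem{GAVC} I. George, R. Allerstorfer, P. Verduyn Lunel, and E. Chitambar, Orthogonality broadcasting and quantum position verification, arXiv:2311.00677.
\bibitem{LH} H. Lee and T. Heinosaari, Later information can outperform earlier information in query-assisted quantum state discrimination, arXiv:2608.01167.
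\bibitem{JLRS1} N. Johnston, B. Lovitz, V. Russo, and J. Sikora, The complexity of perfect quantum state classification, arXiv:2510.20789.
\bibitem{BCPT} E. G. Boman, D. Chen, O. Parekh, and S. Toledo, On factor width and symmetric H-matrices, Linear Algebra Appl. \textbf{405}, 239 (2005).
\bibitem{JLRS2} N. Johnston, B. Lovitz, V. Russo, and J. Sikora, Sharp bounds for perfect quantum state classification beyond antidistinguishability, arXiv:2609.17411.
\bibitem{Pisier} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique (1980--1981).
\bibitem{Mathias} R. Mathias, The spectral norm of a nonnegative matrix, Linear Algebra Appl. \textbf{139}, 269 (1990).
\bibitem{ZSP} Y. Zheng, A. Sootla, and A. Papachristodoulou, Block factor-width-two matrices and their applications to semidefinite and sum-of-squares optimization, arXiv:1909.11076.
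\bibitem{KSYG} T. Kraft, C. Spee, X.-D. Yu, and O. G\"uhne, Characterizing quantum networks: Insights from coherence theory, arXiv:2006.06693.
\bibitem{JMP} N. Johnston, S. Moein, and S. Plosker, The factor width rank of a matrix, arXiv:2405.11556.
\bibitem{Davies} E. B. Davies, Information and quantum measurement, IEEE Trans. Inf. Theory \textbf{24}, 596 (1978).
\bibitem{RW} M. Reimpell and R. F. Werner, Meaner king uses biased bases, Phys. Rev. A \textbf{75}, 062334 (2007).
\bibitem{Pitowsky} I. Pitowsky, Correlation polytopes: Their geometry and complexity, Math. Program. \textbf{50}, 395 (1991).
\bibitem{CFGLL} A. Caprara, F. Furini, C. Gentile, L. Liberti, and A. Lodi, Hardness of some optimization problems over correlation polyhedra, Optimization Online preprint (2026).
\end{thebibliography}

\end{document}
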